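\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setenumerate[1]{label=(\roman*),leftmargin=*}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\sSet}{\mathrm{sSet}}
\newcommand{\Setk}{\mathrm{Set}_\kappa}
\newcommand{\ig}{\infty\text{-}\mathrm{Gpd}}
\newcommand{\io}{\ensuremath{(\infty,1)}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Ut}{\widetilde{U}}
\newcommand{\Vt}{\widetilde{V}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\isEquiv}{\mathsf{isEquiv}}
\newcommand{\isContr}{\mathsf{isContr}}
\DeclareMathOperator{\el}{el}

\title{Univalence for diagrams via retractions}
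\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Shulman's theorem that diagrams of spaces on an inverse EI \io-category model type theory with strict univalent universes.
  The universe is the object of retractions of a single, arbitrarily chosen fibrant replacement of the generic levelwise Kan fibration.
  The proof uses neither Reedy induction nor a cobar construction, and it applies to every small indexing category.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The theorems of \emph{homotopy type theory}~\cite{hottbook} can be read in many homotopy theories at once.
To read them in a particular one, we need a presentation of it that is strict enough to interpret the syntax.
The demanding part is Voevodsky's \textbf{univalence axiom}.
It calls for a fibration $\Ut\to U$ of which every small fibration is a strict pullback, and for which paths in $U$ correspond to equivalences between fibers.

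Voevodsky constructed such a fibration in simplicial sets~\cite{kl}, and his result was extended to inverse diagrams and elegant Reedy presheaves in~\cite{invdia,elegant,cisinski}.
In~\cite{ei}, Shulman treated diagrams on \emph{inverse EI \io-categories}: those in which all endomorphisms are invertible and there is no infinite sequence $x_0\to x_1\to\cdots$ of noninvertible maps.
This covers equivariant homotopy theory over compact Lie groups.
His proof develops a theory of internal inverse categories, puts a model structure on their diagrams, compares it with the \io-categorical notion, and iterates the gluing theorem of~\cite{invdia}.

The simplest earlier proof that I know is the presheaf case of Shulman's later theorem on all \io-toposes~\cite{alltoposes}, for which see also~\cite{riehl}.
It uses the injective model structure, whose fibrations cannot in general be recognized by restricting to representables.
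Shulman shows that a cobar construction replaces levelwise fibrations by injective ones, functorially and compatibly with pullback.
The injective fibrations are then the levelwise fibrations that are retracts of their cobar constructions, and a theory of ``notions of fibred structure'' turns this description into a universe.
The constructive models of~\cite{crs,chs} also rest on a cobar construction.

In this paper I show that no such construction is needed.
The small levelwise fibrations have an elementary classifier $q:\Vt\to V$.
Factor \emph{this one map}, in any way at all, as an acyclic cofibration $\Vt\to W$ followed by an injective fibration $W\to V$.
Weak equivalences between levelwise fibrations survive pullback, so we have thereby replaced all the pullbacks of $q$ at once.
The universe is
\[ U \;=\; \sum_{v:V}\,\bigl\{\text{retractions of } \Vt_v\hookrightarrow W_v\bigr\}, \]
and the proof that it classifies small fibrations is a single lifting problem.

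The idea of recording a retraction as the witness that a map is a fibration, and of extending such witnesses along cofibrations, is from~\cite{alltoposes}.
Making a choice once in the generic case is a method of Voevodsky~\cite{kl}.
What is new, as far as I know, is that together they make the cobar construction and the theory of fibred structures unnecessary.
The remaining steps are known arguments, which I credit where they occur and prove in full.

The result, Corollary~\ref{cor:main}, is the main theorem of~\cite{ei} (Corollary~7.12 there), with no need for the inverse EI hypothesis.
It provides a universe for each inaccessible cardinal above the size of the indexing category.
A size condition is not displayed in~\cite{ei}, but one has to be understood there too: \S\ref{sec:size} shows that the bound cannot be lowered in general, even for ordinary inverse categories.
For compact Lie groups it excludes no inaccessible.
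I do not reprove the results of~\cite{ei} on diagrams valued in other models of type theory.

In \S\ref{sec:prelim} we collect what we need about the injective model structure.
The universe is constructed in \S\ref{sec:universe} and shown to be fibrant and univalent in \S\ref{sec:univalence}.
In \S\ref{sec:type-theory} we assemble the model of type theory, and \S\ref{sec:examples} contains examples.
The proofs assume only familiarity with presheaves and simplicial model categories.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Diagrams}

Fix a small simplicial category $\C$ and an infinite cardinal $\lambda$ bounding the total number of simplices in its hom-spaces.
Let $\E$ be the category of simplicial functors $\C\to\sSet$.
We use the following standard result.

\begin{thm}[{\cite[Propositions A.3.3.2 and 4.2.4.4]{htt}}]\label{thm:inj}
  The monomorphisms and the levelwise weak equivalences are the cofibrations and weak equivalences of a simplicial model structure on $\E$, the \textbf{injective model structure}.
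  If $\K$ is a quasicategory and $\mathfrak{C}[\K]\to\C$ is a weak equivalence of simplicial categories, then $\E$ presents $\ig^{\K}$.
\end{thm}

A \textbf{fibration} will mean a fibration of this model structure, and a \textbf{levelwise fibration} a map whose components are Kan fibrations.

The diagram $\C(c,-)\times\Delta^n$ represents $X\mapsto X(c)_n$.
These functors preserve colimits and jointly reflect isomorphisms, so $\E$ is the category of presheaves of sets on the full subcategory of such diagrams, which we call the \textbf{representables}.
An \textbf{element} of $B$ is a map to $B$ from a representable.
We write $|B|$ for the number of elements and $\el B$ for the category of elements; thus $\E/B$ is equivalent to the category of presheaves on $\el B$.
The pullback of $X\to B$ along $v:A\to B$ is written $X_v$ or $X_A$, and the right adjoint of pullback, the \textbf{dependent product}, is written $v_*$.

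\begin{lem}\label{lem:basic}\leavevmode
  \begin{enumerate}
  \item\label{it:local} Fibrations are levelwise fibrations.
    A map $X\to B$ is a levelwise fibration if and only if its pullback along each element of $B$ is one.
  \item\label{it:stable} A weak equivalence between levelwise fibrations over $B$ remains a weak equivalence after pullback along any map $A\to B$.
    Also, $\E$ is right proper.
  \item\label{it:pi} Every $f_*$ preserves acyclic fibrations.
    If $f$ is a fibration, $f_*$ preserves fibrations.
  \end{enumerate}
\end{lem}
\begin{proof}
  Levelwise fibrations are defined by lifting against the maps $\C(c,-)\times\Lambda^n_k\to\C(c,-)\times\Delta^n$, which are acyclic cofibrations with representable codomain.
  This gives~\ref{it:local}.
  Both claims of~\ref{it:stable} follow levelwise from the same facts in $\sSet$.
  Finally, $f^*$ preserves monomorphisms, and also weak equivalences if $f$ is a fibration; so~\ref{it:pi} follows by adjunction.
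\end{proof}

For a fibration $Y\to B$, the path object $P_BY$ is the cotensor of $Y$ with $\Delta^1$ in $\E/B$.
A map $X\to Y$ between fibrations over $B$ has the usual \textbf{mapping path factorization} $X\to X\times_Y P_BY\to Y$ into an acyclic cofibration and a fibration.
Both constructions commute with pullback in $B$.

\subsection{Small maps}

From now on $\kappa$ denotes an inaccessible cardinal greater than $\lambda$.
A map $X\to B$ is \textbf{$\kappa$-small}, or just \textbf{small}, if each element of $B$ has fewer than $\kappa$ preimages.
When $|B|<\kappa$, this says that $|X|<\kappa$.

Monomorphisms are small, and small maps are closed under pullback and composition.
They are also closed under dependent products.
Indeed, if $Y\to X$ and $f:X\to B$ are small, the fiber of $f_*Y$ over an element $b:h\to B$ is the set of maps $X_b\to Y_b$ over $X_b$, and both objects have fewer than $\kappa$ elements because $|h|\le\lambda$.
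Likewise the fiber of $P_BX$ over $b$ is a set of maps $h\times\Delta^1\to X_b$.
Hence path objects and mapping path factorizations of small fibrations are small.

The next lemma is the classical bounded cofibration argument~\cite{bousfield,jardine}.

\begin{lem}\label{lem:bounded}
  Call an acyclic cofibration $A\to B$ \textbf{bounded} if $|B|\le\lambda$.
  \begin{enumerate}
  \item\label{it:detect} A map that lifts against all bounded acyclic cofibrations is a fibration.
  \item\label{it:factor} If $|X|,|B|<\kappa$, any map $X\to B$ factors as an acyclic cofibration $X\to Y$ followed by a fibration, with $|Y|<\kappa$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $A\subseteq B$ be an acyclic cofibration and $B_0$ the image of any element of $B$.
  Suppose given $B_m\subseteq B$ with $|B_m|\le\lambda$.
  After geometric realization, there are at most $\lambda$ homotopy classes of maps of pairs
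  \[ (D^n,S^{n-1})\longrightarrow\bigl(B_m(c),\,(A\cap B_m)(c)\bigr)\qquad (n\ge0,\ c\in\C). \]
  Each can be deformed into $A(c)$ within a finite subcomplex of $B(c)$.
  Let $B_{m+1}$ be generated by $B_m$ and these subcomplexes.
  For $B'=\bigcup_m B_m$, the inclusion $A\cap B'\subseteq B'$ is then a bounded acyclic cofibration.
  The inclusion $A\subseteq A\cup B'$ is a pushout of it, and $A\cup B'\subseteq B$ is acyclic by 2-out-of-3.
  Repeating until $B$ is exhausted, we express $A\subseteq B$ as a transfinite composite of such pushouts, which proves~\ref{it:detect}.

  For~\ref{it:factor}, run the small object argument for $\lambda^+$ steps on the bounded acyclic cofibrations, of which there are at most $2^\lambda$ up to isomorphism.
  Since $\kappa$ is inaccessible, every stage has fewer than $\kappa$ elements.
\end{proof}

\section{The universe of retractions}
\label{sec:universe}

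\begin{defn}\label{def:classifier}
  Let $\F$ be a pullback-stable class of maps in $\E$.
  A map $p\in\F$ is a \textbf{classifier} for $\F$ if, for every $X\to B$ in $\F$ and every $A\subseteq B$, each cartesian square from $X_A\to A$ to $p$ extends to a cartesian square from $X\to B$ to $p$.
\end{defn}

This is condition $(2')$ of~\cite{elegant}, also called realignment~\cite{gss}.
Taking $A=\emptyset$ shows that $\F$ consists exactly of the pullbacks of $p$.
We begin with the construction of Hofmann and Streicher~\cite{hs}.

\begin{lem}\label{lem:hs}
  The small levelwise fibrations have a classifier $q:\Vt\to V$ with $|V|,|\Vt|\le 2^\kappa$.
\end{lem}
\begin{proof}
  Let $\Setk$ be the category of cardinals less than $\kappa$ and all functions between them.
  For a representable $h$, let $V(h)$ be the set of functors $(\el h)\op\to\Setk$ whose associated object of $\E/h$ is a levelwise fibration.
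  Precomposition makes $V$ a presheaf.
  By Lemma~\ref{lem:basic}\ref{it:local}, for any $B$ the maps $B\to V$ correspond naturally to the functors $(\el B)\op\to\Setk$ whose associated object of $\E/B$ is a levelwise fibration.
  Let $q$ be the object associated to the identity of $V$.
  The size bounds hold because $\el h$ has at most $\lambda$ morphisms and $\Setk$ has $\kappa$.

  For a small levelwise fibration $X\to B$, a cartesian square to $q$ is now an isomorphism from $X$, viewed as a presheaf on $\el B$, to a presheaf with values in $\Setk$.
  Given such an isomorphism on the full subcategory $\el A$, extend it by choosing a bijection from each remaining fiber of $X$ to its cardinality and transporting the restriction maps.
\end{proof}

\begin{lem}\label{lem:retract}
  Let $j:X\to Y$ be an acyclic cofibration between fibrations over $B$, and let $A\subseteq B$.
  Every retraction $r:Y_A\to X_A$ of $j_A$ over $A$ extends to a retraction of $j$ over $B$.
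\end{lem}
\begin{proof}
  Regard $X$ as a subobject of $Y$, so that $X\cap Y_A=X_A$.
  By Lemma~\ref{lem:basic}\ref{it:stable}, $X_A\subseteq Y_A$ is an acyclic cofibration, and hence so is its pushout $X\subseteq X\cup Y_A$.
  By 2-out-of-3, so is the left side of the square
  \[ \xymatrix@C=3pc{ X\cup Y_A \ar[r]^-{(1,r)}\ar[d] & X\ar[d]\\ Y\ar[r]\ar@{-->}[ur] & B. } \]
  A lift is the required retraction.
\end{proof}

\begin{thm}\label{thm:universe}
  The small fibrations have a classifier $p:\Ut\to U$.
  It can be chosen so that $|U|$ is less than every inaccessible greater than $\kappa$.
\end{thm}
\begin{proof}
  Factor $q$ as an acyclic cofibration $j:\Vt\to W$ followed by a fibration $W\to V$.
  Both $\Vt$ and $W$ are levelwise fibrations over $V$, so by Lemma~\ref{lem:basic}\ref{it:stable} the map
  \[ j_v:\Vt_v\to W_v \]
  is an acyclic cofibration for \emph{every} $v:B\to V$.
  Using exponentials in $\E/V$, define $U$ by the pullback
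  \[ \xymatrix@C=3pc{ U\ar[r]\ar[d]_u & \Vt^{W}\ar[d]^{-\circ j}\\ V\ar[r]_-{\mathrm{id}} & \Vt^{\Vt}, } \]
  where the bottom map names the identity of $\Vt$.
  Thus a map $B\to U$ is a pair $(v,r)$ consisting of a map $v:B\to V$ and a retraction $r$ of $j_v$ over $B$.
  Let $p:\Ut\to U$ be the pullback of $q$ along $u$.
  It is small.
  The identity of $U$ exhibits it as a retract of $W_u\to U$, so it is a fibration.

  Let $X\to B$ be a small fibration and $A\subseteq B$.
  A cartesian square from $X_A\to A$ to $p$ consists of a cartesian square to $q$, lying over some $a:A\to V$, together with a retraction of $j_a$.
  By Lemma~\ref{lem:hs}, the square to $q$ extends to one from $X\to B$, lying over some $v:B\to V$.
  Then $\Vt_v\cong X$ is a fibration over $B$, so by Lemma~\ref{lem:retract} the retraction of $j_a$ extends to a retraction of $j_v$.
  Hence $p$ is a classifier.

  Finally, if there is a next inaccessible $\kappa'$ after $\kappa$, use Lemma~\ref{lem:bounded}\ref{it:factor} to choose $W$ with $|W|<\kappa'$.
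  Then $|U|\le|\Vt^W|<\kappa'$.
\end{proof}

\section{Fibrancy and univalence}
\label{sec:univalence}

In this section $p:\Ut\to U$ is any classifier for the small fibrations.
We follow the proof of univalence in~\cite{kl}, as generalized in~\cite{elegant}.
That the first lemma also yields fibrancy is known from~\cite{cchm,sattler,alltoposes}.

\begin{lem}\label{lem:eep}
  Let $i:A\hookrightarrow B$ be a monomorphism, $X\to A$ and $Y\to B$ small fibrations, and $w:X\to Y_A$ a weak equivalence over $A$.
  There are a small fibration $X'\to B$, a weak equivalence $w':X'\to Y$ over $B$, and an isomorphism $X'_A\cong X$ identifying $w'_A$ with $w$.
\end{lem}
\begin{proof}
  By the mapping path factorization, it suffices to treat the cases where $w$ is an acyclic fibration or an acyclic cofibration.
  In both, put
  \[ X' = Y\times_{i_*Y_A} i_*X \]
  and let $w'$ be the projection to $Y$.
  Then $X'\to B$ is small, and $w'$ restricts to $w$ because $i^*i_*\cong1$.
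  If $w$ is an acyclic fibration, so are $i_*w$ and its pullback $w'$, and we are done.

  Suppose $w$ is an acyclic cofibration.
  Then $X'$ is a subobject of $Y$ with $X'\cap Y_A=X$, and a map into $Y$ factors through $X'$ just when its restriction over $A$ factors through $X$.
  As an acyclic cofibration between fibrant objects of $\E/A$, the map $w$ is the inclusion of a strong deformation retract.
  So there is a homotopy $H:Y_A\times\Delta^1\to Y_A$ over $A$, constant on $X$, from the identity to a map into $X$.
  The identity of $Y$, the homotopy $H$, and the constant homotopy on $X'$ combine to a map
  \[ (Y\times\{0\})\cup\bigl((Y_A\cup X')\times\Delta^1\bigr)\longrightarrow Y \]
  over $B$.
  Since $Y\to B$ is a fibration, this extends to a homotopy $Y\times\Delta^1\to Y$ over $B$.
  Its endpoint sends $Y_A$ into $X$, and therefore sends $Y$ into $X'$.
  Thus $X'$ is a deformation retract of $Y$ over $B$, so $X'\to B$ is a fibration and $w'$ is a weak equivalence.
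\end{proof}

\begin{thm}\label{thm:fibrant}
  The object $U$ is fibrant.
\end{thm}
\begin{proof}
  By Lemma~\ref{lem:bounded}\ref{it:detect}, it suffices to extend any $a:A\to U$ along a bounded acyclic cofibration $A\subseteq B$.
  By Lemma~\ref{lem:bounded}\ref{it:factor}, the composite $\Ut_a\to A\to B$ factors as a weak equivalence $\Ut_a\to Y$ followed by a small fibration $Y\to B$.
  Right properness makes $Y_A\to Y$ a weak equivalence, and hence also $\Ut_a\to Y_A$.
  By Lemma~\ref{lem:eep}, $\Ut_a$ is the restriction of a small fibration over $B$.
  Since $p$ is a classifier, $a$ extends to $B$.
\end{proof}

We next recall the meaning of univalence.
Let $w:X\to Y$ be a map between fibrations over $B$, and $f:F\to Y$ the fibration in its mapping path factorization.
Writing $\pi:F\times_YF\to F$ for the first projection, let $\isContr(f)\to Y$ be the composite $\pi_*(P_YF)\to F\to Y$.
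Let $\isEquiv(w)\to B$ be its dependent product along $Y\to B$.
This is a fibration, and its formation commutes with pullback in $B$.

\begin{lem}\label{lem:isequiv}
  If $\isEquiv(w)\to B$ has a section, then $w$ is a weak equivalence.
  If $w$ is a weak equivalence, then $\isEquiv(w)\to B$ is an acyclic fibration.
\end{lem}
\begin{proof}
  A section amounts to a section $s$ of $f$ and a homotopy $sf\simeq 1_F$ over $Y$.
  These make $f$, and so $w$, a weak equivalence.
  Conversely, if $w$ is a weak equivalence, then $f$ is an acyclic fibration, and hence so is $P_YF\to F\times_YF$.
  Dependent products and composition preserve acyclic fibrations.
\end{proof}

Apply $\isEquiv$ to the generic map between the two pullbacks of $\Ut$ to $U\times U$.
This gives a fibration $\Eq\to U\times U$ such that a map $B\to\Eq$ is a tuple $(a,b,w,e)$, where $a,b:B\to U$, $w:\Ut_a\to\Ut_b$ is a map over $B$, and $e$ is a section of $\isEquiv(w)$.
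The identity equivalence defines a map $\delta:U\to\Eq$ over the diagonal, and path induction extends $\delta$ along the acyclic cofibration $U\to U^{\Delta^1}$.
One calls $p$ \textbf{univalent} if the resulting map $U^{\Delta^1}\to\Eq$ is a weak equivalence, or equivalently if $\delta$ is.

\begin{thm}\label{thm:univalent}
  The fibration $p$ is univalent.
\end{thm}
\begin{proof}
  Since $\delta$ is a section of the second projection $\Eq\to U$, it suffices to show that this projection lifts against every monomorphism $A\subseteq B$.
  A lifting problem consists of a map $b:B\to U$ and a tuple $(a,b|_A,w,e)$ over $A$.
  Lemma~\ref{lem:eep} extends $w$ to a weak equivalence $w':X'\to\Ut_b$ between small fibrations over $B$.
  Since $p$ is a classifier, $a$ extends to a map $a':B\to U$ with an isomorphism $X'\cong\Ut_{a'}$ extending $X'_A\cong\Ut_a$.
  By Lemma~\ref{lem:isequiv}, $e$ extends to a section $e'$ of $\isEquiv(w')$.
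  Then $(a',b,w',e')$ is a lift.
\end{proof}

\section{The model of type theory}
\label{sec:type-theory}

We use the same notion of model as~\cite{ei}, namely that of~\cite{invdia}.\footnote{The passage to syntax is therefore also the same, including its appeal to initiality. For the coherence step see also~\cite{lw} and~\cite[Appendix A]{alltoposes}.}
By~\cite[\S2]{invdia}, if a right proper model structure on a Grothendieck topos has the monomorphisms as cofibrations, then its fibrant objects form a \emph{type-theoretic fibration category}, which interprets a unit type, dependent sums, dependent products, and identity types.
This applies to $\E$.
Every object is cofibrant, so the equivalences of this model are the weak equivalences between fibrant objects, and it presents the same \io-category as $\E$.

A \textbf{universe} in this model is a fibration $p:\Ut\to U$ with fibrant base, closed under the four type formers.
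Closure is witnessed by \textbf{codes}, which are cartesian squares to $p$ from four generic fibrations:
\begin{itemize}[leftmargin=2em]
\item the identity of $1$;
\item the path fibration $P_U\Ut\to\Ut\times_U\Ut$;
\item the composite, and the dependent product, of the generic composable pair of pullbacks of $p$.
  These lie over the object $U^{(1)}$ for which a map $B\to U^{(1)}$ is a pair of maps $a:B\to U$ and $b:\Ut_a\to U$.
\end{itemize}
A well-ordered family of universes $p_\kappa:\Ut_\kappa\to U_\kappa$ is \textbf{nested} if the $U_\kappa$ form an increasing chain such that, whenever $\mu<\kappa$, the map $p_\kappa$ and its codes restrict to $p_\mu$ and its codes, and $U_\mu\to1$ is a pullback of $p_\kappa$.
We make the codes agree by the method of~\cite{elegant,gss}.

\begin{thm}\label{thm:nested}
  For any set\footnote{Or any class, if one assumes global choice.} $I$ of inaccessibles greater than $\lambda$, there is a nested family $(p_\kappa)_{\kappa\in I}$ of univalent universes in which $p_\kappa$ is a classifier for the $\kappa$-small fibrations.
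\end{thm}
\begin{proof}
  We proceed by recursion, keeping $|U_\kappa|$ below every inaccessible greater than $\kappa$.
  Let $t:\widetilde T\to T$ be the union of the $p_\mu$ with $\mu<\kappa$, so that $|T|\le\kappa$.
  Let $p:\Ut\to U$ be the classifier that Theorem~\ref{thm:universe} provides for $\kappa$.
  There are compatible cartesian squares from the $p_\mu$ to $p$, by recursion on $\mu$: the earlier squares assemble to one over $\bigcup_{\nu<\mu}U_\nu$, which extends to $U_\mu$ because $p_\mu$ is a $\kappa$-small fibration.
  Together they form a cartesian square from $t$ to $p$, over a map $f:T\to U$.

  To make $f$ monic, put $U_\kappa=U\times\Omega^T$ and $p_\kappa=p\times\Omega^T$, where $\Omega^T$ is the power object.
  Maps into $\Omega^T$ extend along monomorphisms, so $p_\kappa$ is still a classifier.
  Pairing $f$ with the singleton map gives a monomorphism $T\to U_\kappa$ along which $p_\kappa$ restricts to $t$.
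  The size bound persists because $|\Omega^T|\le2^\kappa$.
  By Theorems~\ref{thm:fibrant} and~\ref{thm:univalent}, $U_\kappa$ is fibrant and $p_\kappa$ is univalent.
  Each earlier $U_\mu\to1$ is a $\kappa$-small fibration, and hence a pullback of $p_\kappa$.

  Each of the four generic fibrations for $p_\kappa$ is $\kappa$-small, and restricts to the corresponding one for $p_\mu$ over a subobject of its base.
  The codes already chosen are compatible, so they give a cartesian square to $p_\kappa$ over the union of these subobjects.
  Extending it to the whole base gives the code for $p_\kappa$.
\end{proof}

\begin{cor}\label{cor:main}
  Let $\K$ be a small \io-category, for instance an inverse EI one.
  Then $\ig^{\K}$ is presented by a model of type theory that has a unit type, dependent sums, dependent products, identity types, and nested univalent universes, one for each inaccessible cardinal greater than the size of $\K$.
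\end{cor}
\begin{proof}
  Represent $\K$ by a quasicategory, whose size is its number of simplices.
  Take $\C=\mathfrak C[\K]$, and let $\lambda$ be the larger of that size and $\aleph_0$.
  Now apply Theorems~\ref{thm:inj} and~\ref{thm:nested}.
\end{proof}

\section{Examples}
\label{sec:examples}

Nothing in this section is needed for the proof above.

\subsection{Large inverse categories}
\label{sec:size}

Let $S$ be an infinite set, and let $\K$ be the poset obtained by adjoining a least element $x$ to the discrete set $S$.
This is an ordinary inverse category.
Suppose $\ig^\K$ has a univalent universe that is closed under dependent sums and products and contains the maps with finite discrete fibers, as any universe of $\kappa$-small maps does.
We show that there must be an inaccessible greater than $|S|$.

For a set $T$, let $\widehat T$ be the diagram with value $T$ at $x$ and a point elsewhere.
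The functor $T\mapsto\widehat T$ preserves pullbacks and dependent sums and products.
Let $L$ be the set of cardinalities of those $T$ for which $\widehat T$ lies in the universe.
The pullbacks of a univalent map form a local class~\cite{gk}, and the points of a nonempty $T$ cover $\widehat T$.
Hence $\widehat f$ lies in the universe whenever all fibers of the function $f$ have cardinality in $L$.
So $L$ contains the finite cardinals and is closed under sums and products indexed by its own members; in particular it is downward closed.

Raising the constant diagram $2$ to the power $\widehat\emptyset$ gives a diagram $D$ in the universe with $D(x)=2^S$.
Raising $\widehat 2$ to the power $D$ then shows that $2^{2^{|S|}}\in L$.
Therefore the least cardinal outside $L$ is inaccessible and greater than $|S|$.

\subsection{Left exact localizations}

Consider a left Bousfield localization of $\E$, at a set of maps, that preserves homotopy pullbacks.
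It is again simplicial, its cofibrations are the monomorphisms, and its fibrations are levelwise fibrations.
Pullbacks of levelwise fibrations are homotopy pullbacks in $\E$, hence in the localization; so Lemma~\ref{lem:basic}\ref{it:stable}, and with it~\ref{it:pi}, still holds.
Lemma~\ref{lem:bounded} holds once $\lambda$ is enlarged to bound a set of generating acyclic cofibrations.
Sections~\ref{sec:universe}--\ref{sec:type-theory} use nothing else about the model structure to prove Theorem~\ref{thm:nested}.
Since every Grothendieck \io-topos has a presentation of this kind~\cite{htt}, the same proof recovers the existence of strict univalent universes in the generality of~\cite{alltoposes}.

\subsection{Equivariant homotopy theory}

Let $G$ be a compact Lie group, and let $\C$ be obtained from the opposite of its orbit category by taking singular complexes of the hom-spaces.
Then $\E$ presents the homotopy theory of $G$-spaces~\cite{elmendorf}.
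There are at most $2^{\aleph_0}$ closed subgroups of $G$, and each hom-space is compact and metrizable, so we may take $\lambda=2^{\aleph_0}$.
Thus $G$-spaces model type theory with a univalent universe for every inaccessible cardinal.

\end{document}
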